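\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cnt}{\mathcal{C}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Pareto}{\mathrm{Pareto}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Solving Parity Games on Integer Vectors,\\ One Counter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Abdulla, Mayr, Sangnier and Sproston proved that the Pareto frontier of
winning initial credits is computable for multidimensional energy parity
games, and for single-sided parity games on vector addition systems with
states ({\sc vass}). We give a short, self-contained proof of this theorem.
A recursion computes a finite list of winning configurations and, at each
step, makes the list optimal for one more counter. The step copies that
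counter into the control-state, up to the largest number in the current list.
The proof needs no Karp-Miller graph, no Valk-Jantzen lemma, no size bound on
strategies, and no translation of the parity condition into counters. It
assumes only Dickson's Lemma, Euler's theorem on closed paths, and an algorithm
for linear inequalities.
\end{abstract}

\section{Introduction}

In an \emph{integer game}, Player $0$ and Player $1$ move a token along a
finite graph. Every state has a color, and every move adds an integer vector
to a tuple of counters. Player $0$ wants the highest color seen infinitely
often to be even. Under the \emph{energy semantics} she must also keep all
counters nonnegative. Under the {\sc vass} \emph{semantics}, moves that would
make a counter negative are unavailable. The two semantics give the same winner
on \emph{single-sided} games, where the moves of Player $1$ leave the counters
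alone.

More initial credit never hurts Player $0$ in an energy game. Her winning set
is therefore described by finitely many minimal elements, its \emph{Pareto
frontier}. More generally, one can prescribe only the counters in a set $C$ and
let her choose the initial values of the others. Abdulla, Mayr, Sangnier and
Sproston~\cite{AMSS} showed that the frontier is computable for every $C$.
The purpose of this paper is to simplify the proof.

\paragraph{Previous Work.}
The case $C=\emptyset$ is the \emph{unknown initial credit problem}, which is
coNP-complete~\cite{CDHR,CRR}. The proof in~\cite{AMSS} calls this result as a
subroutine. It uses the Valk-Jantzen lemma~\cite{VJ} to pass from frontiers to
single configurations, and builds a Karp-Miller graph for each of them. A
winning strategy is then recovered by removing and counting pumping sequences.

The shortest alternative that we know combines two papers.
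Jan\v{c}ar~\cite{Jancar} replaces the parity condition by additional counters
that Player $0$ can raise by arbitrary amounts. The resulting infinitely
branching games had been solved by Br\'azdil, Jan\v{c}ar and
Ku\v{c}era~\cite{BJK}. Their solution represents strategies by self-covering
trees, bounds the depth of these trees, and shows that Player $1$ can ignore
the counters when the credit is unknown. It ends with an induction on the
number of precise entries of a symbolic configuration.

Colcombet, Jurdzi\'nski, Lazi\'c and Schmitz~\cite{CJLS}, building
on~\cite{JLS}, obtain the optimal 2-EXPTIME bound for a given initial credit.
They use a chain of five reductions that ends in mean-payoff games.

\paragraph{Our Contribution.}
All these proofs must say when a counter is so large that its exact value no
longer matters. In~\cite{AMSS} such a threshold is not computed, and pumping is
used to reach it. In~\cite{BJK,JLS,CJLS} it comes from a general bound on
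winning strategies. We read it off the output of the previous recursive call.

To make this possible we compute a \emph{$C$-basis}: a finite set of fully
specified winning configurations, which has to be optimal only on the counters
in $C$. Its largest entry is a valid threshold. Since our induction hypothesis
covers all games, it is enough to copy a single counter into the control-state
and to apply the hypothesis a second time (Lemma~\ref{lem:step}). This lemma
replaces the Valk-Jantzen construction, the Karp-Miller graph and the pumping
argument of~\cite{AMSS}. Compared with the route through~\cite{Jancar,BJK}, it
removes the parity reduction, the unbounded updates, the self-covering trees
and their depth bound. We also prove the case $C=\emptyset$, so no theorem
about games is assumed, not even determinacy.

Several of the ideas are inherited. Finding nonnegative cycles by linear
programming (Lemma~\ref{lem:one}) follows Kosaraju and Sullivan~\cite{KS}.
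Splitting the choices of Player $1$ (Lemma~\ref{lem:split}) is the edge
induction of~\cite{Kop,BJK,CDHR,CD,CRR}. Tracking small counters exactly while
keeping a reserve on the others goes back to Rackoff~\cite{Rackoff}, and the
closest antecedent of Lemma~\ref{lem:step} is~\cite[Lemma~11]{BJK}. What we add
is the formulation by $C$-bases and the one-counter step that it permits.

\section{Integer Games}

\paragraph{Preliminaries.}
Vectors are compared componentwise. For a number $B$, the vector with all
entries equal to $B$ is written $\mathbf{B}$. We use three classical facts.
\begin{itemize}
\item \emph{Dickson's Lemma}~\cite{Dickson}. Every infinite sequence
$v_0,v_1,\ldots$ in $\N^d$ has indices $i<j$ with $v_i\le v_j$.
\item \emph{Euler's theorem.} If every vertex of a finite, strongly connected
directed multigraph has equal in-degree and out-degree, then some closed path
uses every edge exactly once.
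\item \emph{Linear inequalities}~\cite{Schrijver}. One can decide whether a
finite system of linear equations and non-strict inequalities with integer
coefficients has a rational solution, and compute one if so.
\end{itemize}

\paragraph{Model.}
Let $\Cnt$ be a finite set of counters. An \emph{integer game}
$\G=\tup{Q,T,\kappa}$ has a finite set of states $Q=Q_0\uplus Q_1$, a finite set
of transitions $T\subseteq Q\times\Z^{\Cnt}\times Q$, and a coloring
$\kappa:Q\to\N$. Player $i$ moves at the states in $Q_i$, and every state has an
outgoing transition. The vector of a transition $t$ is its \emph{effect}
$\delta(t)$. The increments, decrements and idle moves of~\cite{AMSS} are special
cases. The game is \emph{single-sided} if all transitions leaving $Q_1$ have
effect zero.

\paragraph{Runs and Strategies.}
A \emph{path} is a finite sequence of consecutive transitions from a given
state, and a \emph{run} is an infinite one. The effect $\delta(\pi)$ of a path is
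the sum of the effects of its transitions. A \emph{cycle} is a nonempty closed
path, which may repeat states and transitions.

A \emph{strategy} $\sigma$ of Player $0$ maps each path ending in $Q_0$ to a
transition leaving its last state. A path or run \emph{follows} $\sigma$ if all
its moves from $Q_0$ are those chosen by $\sigma$. Strategies need no separate
access to the counters, whose values are determined by the initial values and
the path.

\paragraph{Configurations and Ordering.}
A \emph{configuration} is a pair $\tup{q,v}\in Q\times\N^{\Cnt}$. For
$C\subseteq\Cnt$, its restriction $\tup{q,v}|C\in Q\times\N^{C}$ is a
\emph{partial configuration}. Partial configurations over $C$ are compared
componentwise if their states are equal, and are incomparable otherwise. We
write $\gamma\preceq_C\gamma'$ if $\gamma|C\le\gamma'|C$. In particular,
$\gamma\preceq_\emptyset\gamma'$ says only that the states are equal.

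\section{Game Problems}

\paragraph{Energy Parity.}
A run satisfies the \emph{parity condition} if the highest color that it visits
infinitely often is even. It is \emph{winning with credit $v$} if, in addition,
$v+\delta(\pi)\ge\mathbf{0}$ for each of its finite prefixes $\pi$. A strategy
\emph{wins from} $\tup{q,v}$ if every run from $q$ that follows it is winning
with credit $v$. Let $\Win(\G)$ be the set of configurations from which some
strategy wins. The next two lemmas are routine and are proved in the appendix.

\begin{lemma}\label{lem:basic}
Suppose that $\sigma$ wins from $\tup{q,v}$.
\begin{enumerate}
\item It also wins from $\tup{q,v'}$ for every $v'\ge v$.
\item If a path $\pi$ from $q$ to $p$ follows $\sigma$, then
$v+\delta(\pi)\ge\mathbf{0}$ and $\tup{p,v+\delta(\pi)}\in\Win(\G)$.
\end{enumerate}
\end{lemma}

A partial configuration is winning if it is the restriction of a winning
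configuration. By Lemma~\ref{lem:basic}, the winning partial configurations over
$C$ form an upward-closed set. Its minimal elements are the \emph{Pareto
frontier}
\[
\Pareto(\G,C)=\min\,\{\,\gamma|C \;:\; \gamma\in\Win(\G)\,\}.
\]

\paragraph{VASS Parity.}
In the {\sc vass} semantics, a transition is \emph{enabled} only if it leaves all
counters nonnegative. As in~\cite{AMSS}, every configuration is assumed to have
an enabled transition. Let $\Win_{\mathcal V}(\G)$ be the set of configurations
from which Player $0$ can enforce the parity condition when both players use only
enabled transitions. Define $\Pareto_{\mathcal V}(\G,C)$ from this set as above.
The following correspondence was observed in~\cite{AMSS}.

\begin{lemma}\label{lem:vass}
If $\G$ is single-sided, then $\Win_{\mathcal V}(\G)=\Win(\G)$.
\end{lemma}

\paragraph{Computability Results.}
We can now state the theorem, which comprises Theorems~3 and~4 of~\cite{AMSS}.

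\begin{theorem}\label{thm:main}
Given an integer game $\G$ and a set $C\subseteq\Cnt$, one can compute
$\Pareto(\G,C)$. If $\G$ is single-sided, one can compute
$\Pareto_{\mathcal V}(\G,C)$.
\end{theorem}

A partial configuration is winning exactly when it lies above an element of the
frontier. Hence:

\begin{corollary}
It is decidable whether a given partial configuration is winning in an energy
parity game, or in a single-sided {\sc vass} parity game.
\end{corollary}

\section{Solving Energy Parity Games (Proof of Theorem~\ref{thm:main})}

By Lemma~\ref{lem:vass}, it suffices to treat the energy semantics.

\begin{definition}
A \emph{$C$-basis} of $\G$ is a finite set $F\subseteq\Win(\G)$ such that every
$\gamma\in\Win(\G)$ satisfies $\varphi\preceq_C\gamma$ for some $\varphi\in F$.
\end{definition}

If $F$ is a $C$-basis, then $\Pareto(\G,C)=\min\{\varphi|C:\varphi\in F\}$. We
show, by induction on $|C|$, that $C$-bases are computable for all games.

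\paragraph{Base Case.}
An $\emptyset$-basis gives a winning credit for every state that has one. We
start with games in which Player $1$ has no choice.

\begin{lemma}\label{lem:one}
If every state in $Q_1$ has exactly one outgoing transition, then an
$\emptyset$-basis of $\G$ is computable.
\end{lemma}

\begin{proof}
Call a cycle \emph{good} if its effect is nonnegative and its highest color is
even. Suppose that a path $\pi$ leads from $q$ to the start of a good cycle
$\alpha$. Player $0$ can force the run $\pi\alpha\alpha\cdots$. It is winning with
credit $M(|\pi|+|\alpha|)$ on every counter, where $M$ bounds the absolute values
of the entries of the effects in $T$.

Conversely, take a winning run from $q$. Among the states that it visits
infinitely often, let $p$ have the highest color. From some point on, no higher
color occurs. By Dickson's Lemma there are two visits to $p$ after that point
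such that the counters at the first are at most those at the second. The part of
the run between them is a good cycle. So $q$ has a winning credit if and only if
it can reach a good cycle.

To find good cycles, consider each nonempty set $S\subseteq T$ that forms a
strongly connected graph whose highest color is even. Solve the following system
in rational unknowns $(x_t)_{t\in S}$:
\[
x_t\ge 1\ \ (t\in S),\qquad
\sum_{t\text{ enters }s}x_t=\sum_{t\text{ leaves }s}x_t\ \ (s\in Q),\qquad
\sum_{t\in S}x_t\,\delta(t)\ge\mathbf{0}.
\]
If a good cycle uses exactly the transitions in $S$, then its transition counts
are a solution. Conversely, any solution can be scaled to an integer one. Euler's
theorem then gives a cycle that uses each $t\in S$ exactly $x_t$ times, and this
cycle is good. Keep one such cycle for each solvable $S$. A state that reaches a
good cycle also reaches the kept cycle with the same set of transitions. For each
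state that reaches a kept cycle, output the credit found in the first
paragraph. \qed
\end{proof}

\begin{lemma}\label{lem:split}
An $\emptyset$-basis is computable for every game $\G$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. If Lemma~\ref{lem:one} does not apply, then the
transitions leaving some $p\in Q_1$ can be split into two nonempty sets $T_1$ and
$T_2$. Let $\G_i$ be the game in which $p$ keeps only $T_i$, and compute an
$\emptyset$-basis $F_i$ of $\G_i$. Let $A_i$ be the set of states occurring in
$F_i$, and let $B\in\N$ bound all counter values in $F_1\cup F_2$. We claim that
\[
\{\,\tup{q,2\mathbf{B}} \;:\; q\in A_1\cap A_2\,\}
\]
is an $\emptyset$-basis of $\G$. A strategy that wins in $\G$ also wins in $\G_1$
and $\G_2$, so no state outside $A_1\cap A_2$ has a winning credit. It remains to
win from $\tup{q,2\mathbf{B}}$ for $q\in A_1\cap A_2$.

If $p\notin A_2$, take a strategy that wins in $\G_2$ from $\tup{q,\mathbf{B}}$.
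By Lemma~\ref{lem:basic} it never lets the play reach $p$, so it wins in $\G$
too.

If $p\in A_2$, let $\sigma_1$ win in $\G_1$ from $\tup{q,\mathbf{B}}$, and let
$\sigma_2$ win in $\G_2$ from $\tup{p,\mathbf{B}}$. Player $0$ distributes the
transitions of the play over two paths, $\pi_1$ from $q$ and $\pi_2$ from $p$.
Both are initially empty, and $\pi_1$ is \emph{active}. Whenever Player $1$
chooses a transition in $T_i$, the path $\pi_i$ becomes the active one. Each
transition played is then appended to the active path. Thus the active path
always ends at the current state, and the other one ends at $p$. At her own
states, Player $0$ plays $\sigma_i(\pi_i)$, where $\pi_i$ is active.

Each $\pi_i$ is a path of $\G_i$ that follows $\sigma_i$. Hence the counters always
have the value
\[
(\mathbf{B}+\delta(\pi_1))+(\mathbf{B}+\delta(\pi_2))\ \ge\ \mathbf{0}.
\]
One or both of the paths grow into runs, and these runs satisfy the parity
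condition. A color occurs infinitely often in the play exactly when it does so in
one of these runs. So the highest such color is even. \qed
\end{proof}

\paragraph{Induction Step.}
To make a basis optimal for one more counter $c$, we keep a second copy of $c$ in
the control-state. A basis must treat each control-state separately, and so it
accounts for each value of this copy.

\begin{lemma}\label{lem:step}
Let $c\in\Cnt\setminus C$. If $C$-bases are computable for all games, then so are
$(C\cup\{c\})$-bases.
\end{lemma}

\begin{proof}
Compute a $C$-basis $F$ of $\G$, and let $B\in\N$ bound all counter values in
$F$. Then:
\begin{quote}
$(*)$\quad If $\tup{p,w}\in\Win(\G)$, and $w'$ agrees with $w$ on $C$ and is at
least $B$ on all other counters, then $\tup{p,w'}\in\Win(\G)$.
\end{quote}
Indeed, a member of $F$ that is below $\tup{p,w}$ on $C$ is below $\tup{p,w'}$ on
every counter.

\smallskip\noindent\emph{Construction.}
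Let $\G'$ be $\G$ with a \emph{register} $r\in\{-1,0,\ldots,B\}$ added to its
states. A transition $t$ changes the register to
\[
\begin{cases}
r & \text{if } r\in\{-1,B\},\\
\max\bigl(-1,\ \min(B,\ r+\delta(t)(c))\bigr) & \text{otherwise.}
\end{cases}
\]
The state $(q,r)$ has the owner and the color of $q$, except that the states
$(q,-1)$ have color $1$. Transitions keep their effects on all counters,
including $c$. Once the initial register value is fixed, $\G$ and $\G'$ have the
same paths and the same strategies. A run is winning in $\G'$ with credit $v$ if
and only if it is winning in $\G$ with credit $v$ and the register never
equals $-1$.

Compute a $C$-basis $F'$ of $\G'$. For each $\tup{(q,r),v}\in F'$ with
$0\le r<B$, define its \emph{lift} $\tup{q,\hat v}$ by
\[
\hat v(c)=r,\qquad
\hat v(e)=v(e)\ \text{ for } e\in C,\qquad
\hat v(e)=v(e)+B\ \text{ for all other } e.
\]
We claim that $F$ together with these lifts is a $(C\cup\{c\})$-basis of $\G$.

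\smallskip\noindent\emph{Every winning configuration is covered.}
Let $\tup{q,u}\in\Win(\G)$ and $r=u(c)$. If $r\ge B$, then a member of $F$ that is
below $\tup{q,u}$ on $C$ is also below it on $c$. If $r<B$, start the register at
$r$. Along a run that is winning with credit $u$, the register equals the counter
$c$ until it reaches $B$, and so it never equals $-1$. Hence
$\tup{(q,r),u}\in\Win(\G')$, and some member of $F'$ is below this configuration
on $C$. That member has state $(q,r)$, so its lift is below $\tup{q,u}$ on
$C\cup\{c\}$.

\smallskip\noindent\emph{Every lift is winning.}
Let $\sigma$ win in $\G'$ from $\tup{(q,r),v}$. Starting from $\tup{q,\hat v}$ in
$\G$, Player $0$ follows $\sigma$ until the register reaches $B$. Consider any path
$\pi$ played up to and including that moment. Put $w=v+\delta(\pi)$, which is
nonnegative, and let $w'=\hat v+\delta(\pi)$ be the actual counter values. Then:
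\begin{itemize}
\item on $C$, the vectors $w'$ and $w$ agree;
\item outside $C\cup\{c\}$, the entries of $w'$ exceed those of $w$ by $B$;
\item since the register never equals $-1$, the value $w'(c)$ equals the register
while the register is below $B$, and $w'(c)\ge B$ when it reaches $B$.
\end{itemize}
So $w'\ge\mathbf{0}$. If the register never reaches $B$, then the whole run follows
$\sigma$, satisfies the parity condition, and is winning. Otherwise it reaches $B$
at some state $p$. As $\sigma$ also wins in $\G$ from $\tup{q,v}$,
Lemma~\ref{lem:basic} gives $\tup{p,w}\in\Win(\G)$. By $(*)$, the actual
configuration $\tup{p,w'}$ is winning, and Player $0$ switches to a strategy that
wins from it. The finite prefix does not affect the parity condition. \qed
\end{proof}

Lemma~\ref{lem:split} and $|C|$ applications of Lemma~\ref{lem:step} show that
$C$-bases are computable for all games. This proves Theorem~\ref{thm:main}.

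\section{Applications to Other Problems}

Two further problems are reduced to single-sided {\sc vass} parity games
in~\cite{AMSS}. One asks whether a {\sc vass} weakly simulates a finite-state
system. The other is model checking single-sided {\sc vass} against a guarded
fragment of the modal $\mu$-calculus. Neither reduction depends on how the games
are solved, so both can be combined with the proof above.

The induction step also applies beyond parity. It uses only that the winning
condition is unaffected by adding or removing a finite prefix, and that some color
is losing when repeated forever. For every condition on color sequences with these
two properties, computing Pareto frontiers therefore reduces to computing
$\emptyset$-bases.

\section{Conclusion and Outlook}

The Pareto frontier can be computed by one recursion with three cases. If
$C\ne\emptyset$, copy a counter into the control-state. If $C=\emptyset$ and
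Player $1$ has a choice, split it. Otherwise, solve systems of linear
inequalities. Each case returns actual winning credits, and these supply all the
thresholds that the recursion needs.

Like the algorithm of~\cite{AMSS}, ours comes with no elementary complexity
bound. It would be interesting to know whether the 2-EXPTIME bound
of~\cite{CJLS} has a comparably short proof.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:basic}}

Raising the credit raises the counters along every run and changes no color,
which gives item~1. For item~2, every state has an outgoing transition, so $\pi$
extends to a run that follows $\sigma$. Hence $v+\delta(\pi)\ge\mathbf{0}$. If a run
$\rho$ from $p$ follows the strategy $\pi'\mapsto\sigma(\pi\pi')$, then $\pi\rho$
follows $\sigma$ and is winning with credit $v$. So $\rho$ is winning with credit
$v+\delta(\pi)$. \qed

\subsection*{Proof of Lemma~\ref{lem:vass}}

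Suppose that $\sigma$ wins from $\tup{q,v}$ in the energy semantics. By
Lemma~\ref{lem:basic}, it chooses only enabled transitions along the paths that
follow it. It can therefore be played in the {\sc vass} semantics, where it
enforces the parity condition.

Conversely, suppose that $\sigma$ wins from $\tup{q,v}$ in the {\sc vass} semantics,
and extend it arbitrarily to paths on which a counter becomes negative. Player $0$
chooses enabled transitions, and the transitions of Player $1$ have effect zero.
By induction on length, no path from $q$ that follows $\sigma$ makes a counter
negative. Every run from $q$ that follows $\sigma$ is thus a {\sc vass} run, so it
satisfies the parity condition and is winning with credit $v$. \qed

\end{document}
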